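# A direct proof that sets of nice recurrence are partition regular

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chapman, and independently Farhangi and Rodríguez Martín, recently showed that every finite colouring of a set of nice recurrence has a colour class that is a set of nice recurrence. We give a short proof straight from the definition. From two sets witnessing the failure of nice recurrence along $R_1$ and $R_2$, we write down one witnessing its failure along $R_1\cup R_2$. The verification is a single identity in elementary probability.

## 1. Introduction

A *system* $(X,\mu,T)$ is a probability space with a measure preserving map $T$, not necessarily invertible. A set $R\subseteq\mathbb N=\{1,2,\dots\}$ is a *set of nice recurrence* if, for every system, every measurable $A\subseteq X$ and every $\varepsilon>0$, there is $n\in R$ with
$$\mu(A\cap T^{-n}A)\ge\mu(A)^2-\varepsilon .$$

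**Theorem** (Chapman [5]; Farhangi and Rodríguez Martín [7]). *If $R=R_1\cup\dots\cup R_r$ is a set of nice recurrence, then so is some $R_i$.*

### Previous work

The theorem answers a long-standing question of Bergelson [1, 2, 3]. Forrest [8, Proposition 2.3] had obtained a partial result, with the weaker conclusion of 3-nice recurrence. The two proofs known to us both date from 2026, and they follow the same three steps.

1. **Reformulate nice recurrence.** Chapman characterises it by bounded functions of mean zero. Farhangi and Rodríguez Martín, who work in any countably infinite group, characterise it by real positive definite functions [7, Theorem 2.2].

2. **Find a polynomial** with nonnegative coefficients that is uniformly negative whenever either argument is. The polynomials used in [5] and [7, Lemma 3.2] are, respectively,
$$u(1+v)^d+v(1+u)^d+\tfrac{\varepsilon}{2}uv(u+v)\qquad\text{and}\qquad u(2M+v)^K+v(2M+u)^K .$$

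3. **Show that the polynomial preserves the class of sequences from step 1.** Chapman builds a product system for each monomial and takes a weighted sum of orthogonal functions. Farhangi and Rodríguez Martín use direct sums and tensor products of unitary representations. Step 1 then converts the result back into a set.

### What is new

Our contribution is a proof that needs no reformulation, no polynomial inequality and no closure lemma. It works only with sets and quotes no results beyond the existence of product measures. The classical proof that ordinary sets of recurrence are partition regular uses the set $A\cap B$, where $A$ and $B$ come from independent systems. We use instead
$$C=(A\cap B)\cup(A^c\cap E),$$
where $E$ is an independent coin toss that is slightly less likely than $B$.

Two ingredients are borrowed. Amplification by Cartesian powers was used in this subject by Forrest [8, Lemma 2.4 and Proposition 2.7]; see also [6]. Adjoining an independent Bernoulli shift is a device used in [4, 5, 7]. The new ingredients are the set $C$ and the identity (3) below.

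## 2. The proof

Call a measurable set $W$ in a system $(X,\mu,T)$ a *witness* for $R$ if there is $\varepsilon>0$ such that
$$\mu(W\cap T^{-n}W)\le\mu(W)^2-\varepsilon\qquad\text{for all }n\in R.$$
Thus $R$ has a witness exactly when it is not a set of nice recurrence. By induction on $r$, it suffices to show that if $R_1$ and $R_2$ have witnesses, then so does $R_1\cup R_2$. We may assume that $R_1$ and $R_2$ are nonempty.

**The construction.** We choose three sets, each in its own system. In every system we write $\mu$ for the measure and $T$ for the map.

* Let $B$ be a witness for $R_2$. Put $\beta=\mu(B)$ and $b_n=\mu(B\cap T^{-n}B)$, and choose $0<c\le\beta$ with
$$b_n\le\beta^2-c^2\qquad(n\in R_2).\tag{1}$$

* Let $A_0$ be a witness for $R_1$. Then $\mu(A_0)>0$, and on $R_1$ the ratio $\mu(A_0\cap T^{-n}A_0)/\mu(A_0)^2$ is bounded by a constant less than $1$. Passing to the set $A=A_0^d$ in the $d$-fold product system raises this ratio to the power $d$. So, for $d$ large, $\alpha=\mu(A)>0$ and $a_n=\mu(A\cap T^{-n}A)$ satisfy
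$$a_n\le\tfrac12\alpha^2c^2\qquad(n\in R_1).\tag{2}$$

* Put $p=\beta-c\in[0,1]$. Take the shift on $\{0,1\}^{\mathbb Z}$, with independent coordinates each equal to $1$ with probability $p$, and let $E=\{\omega:\omega_0=1\}$. Then $\mu(E)=p$ and $\mu(E\cap T^{-n}E)=p^2$ for all $n\ge1$.

Regard $A$, $B$ and $E$ as subsets of the product of their three systems, each depending only on its own coordinate. Set
$$C=(A\cap B)\cup(A^c\cap E),\qquad\text{so that}\qquad \mu(C)=\alpha\beta+(1-\alpha)p=p+\alpha c .$$

**The verification.** Fix $n\ge1$, and split the space according to membership of $A$ and $T^{-n}A$.

| On the piece | of measure | $C\cap T^{-n}C$ agrees with | which has measure |
|---|---|---|---|
| $A\cap T^{-n}A$ | $a_n$ | $B\cap T^{-n}B$ | $b_n$ |
| $A\cap T^{-n}A^c$ | $\alpha-a_n$ | $B\cap T^{-n}E$ | $\beta p$ |
| $A^c\cap T^{-n}A$ | $\alpha-a_n$ | $E\cap T^{-n}B$ | $\beta p$ |
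| $A^c\cap T^{-n}A^c$ | $1-2\alpha+a_n$ | $E\cap T^{-n}E$ | $p^2$ |

The two sets in each row depend on different coordinates, so they are independent. Summing over the rows and using $\beta-p=c$, we get
$$
\begin{aligned}
\mu(C\cap T^{-n}C)&=a_nb_n+2(\alpha-a_n)\beta p+(1-2\alpha+a_n)p^2\\
&=a_n(b_n-\beta^2+c^2)+p^2+2\alpha cp .
\end{aligned}
$$
Subtracting $\mu(C)^2=(p+\alpha c)^2$ gives
$$\boxed{\;\mu(C\cap T^{-n}C)-\mu(C)^2=a_n\,(b_n-\beta^2+c^2)-\alpha^2c^2.\;}\tag{3}$$

If $n\in R_2$, the first term on the right is at most $0$, by (1). If $n\in R_1$, it is at most $\frac12\alpha^2c^2$, by (2) and because $b_n-\beta^2+c^2\le b_n\le1$. Hence
$$\mu(C\cap T^{-n}C)\le\mu(C)^2-\tfrac12\alpha^2c^2\qquad\text{for all }n\in R_1\cup R_2,$$
and $C$ is a witness for $R_1\cup R_2$. $\qquad\blacksquare$

## 3. Remarks

The proof above is complete and does not depend on these remarks.

**Why one product is enough.** Both [5] and [7, Remark 3.5] point out the obstacle to multiplying two witnesses of mean zero: two negative correlations have a positive product. We avoid it by centring neither factor and by giving the two factors different roles.

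Given the coordinates of $A$ and $B$, the set $C$ has conditional probability $p+1_A\cdot(1_B-p)$. The factor $1_B-p$ has positive mean $c$, yet its correlations along $R_2$ are nonpositive. Multiplying them by $a_n\ge0$ cannot make them positive. We are therefore free to take $d$ as large as $R_1$ requires.

For comparison with the polynomials in Section 1, put $u=\mu(A_0\cap T^{-n}A_0)/\mu(A_0)^2-1$ and $v=b_n-\beta^2$. The right side of (3) is then
$$\alpha^2\big[(1+u)^d(c^2+v)-c^2\big].$$
This is a single product minus its constant term, and the subtraction happens automatically when we subtract $\mu(C)^2$. That is why no sums of correlation sequences have to be realised.

**Group actions.** The same proof works for measure preserving actions $(T_g)_{g\in G}$ of any group $G$, with $T_g^{-1}$ in place of $T^{-n}$. A subset of $G$ that has a witness cannot contain the identity $e$, since $\mu(W)\ge\mu(W)^2$. For the coin, use $\{0,1\}^G$ with $(T_g\omega)_h=\omega_{hg}$ and $E=\{\omega:\omega_e=1\}$. Then $\mu(E\cap T_g^{-1}E)=p^2$ for all $g\ne e$, and nothing else changes. In particular, we recover partition regularity of sets of nice recurrence in the generality of [7].

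**Other conventions.** Some authors allow only invertible systems, or only standard probability spaces. The construction preserves both properties. Some require infinitely many $n\in R$ in the definition of nice recurrence. A set fails that condition exactly when it has a witness after finitely many of its elements are deleted. Applying the construction to $R_1$ and $R_2$ after these deletions proves that version of the theorem too.
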